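# Efficient Mechanisms Cannot Guarantee a Compromise

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study collective choice without money when the players are only assumed to avoid weakly dominated strategies. We prove that, if a deterministic bounded mechanism always yields Pareto-optimal outcomes, then at every preference profile some undominated play selects the first choice of some player. Such a mechanism therefore never guarantees a compromise. This settles a question of Börgers (1991) for all numbers of players and alternatives. We also prove a quantitative version for probabilistic and approximately efficient mechanisms.

## 1 Introduction

We show that no bounded mechanism can both avoid Pareto-dominated outcomes and guarantee a compromise, even at a *single* preference profile.

By the theorem of Gibbard [9] and Satterthwaite [17], with three or more alternatives, every deterministic, efficient, dominant-strategy mechanism is dictatorial. A designer may instead ask only that the outcome be acceptable whenever the players use *undominated* strategies. Börgers [2] showed that efficiency then no longer requires a dictator. Yet a mechanism can avoid dictatorship simply by leaving it open which player gets his way. One would like more.

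**Compromises.** A *compromise* is a Pareto-optimal alternative that nobody ranks first. If each player's first choice is disliked by all the others, while everybody has the same second choice, then that second choice is the natural outcome. Börgers asked whether an efficient mechanism can, at some preference profile, produce only compromises. He proved that it cannot when there are two players or three alternatives, and left the general case open.

**Bounded Mechanisms.** Following Jackson [13], we require that every dominated strategy be dominated by an undominated one. Some such condition is necessary: Jackson showed that essentially any rule can be implemented through infinite chains of strategies, each dominated by the next. All finite mechanisms are bounded. We place no other restriction on the strategy sets.

**Findings.** Theorem 1 answers Börgers's question in the negative, for every number of players and alternatives, and for infinite bounded mechanisms as well as finite ones. It holds even if the designer is told every player's first choice.

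Theorem 2 covers mechanisms that use lotteries and may select a Pareto-dominated alternative with small probability. Their guaranteed probability of a compromise is bounded away from 1. The bound depends on the number of distinct first choices, and not otherwise on the number of players, alternatives, or strategies.

Theorem 3 shows that lotteries do help a designer who knows the first choices. With three players, he can be efficient and guarantee a compromise with probability 1/2 at a suitable profile. This matches the bound of Theorem 2.

**Techniques.** There is no revelation principle for undominated strategies, so we must reason about arbitrary strategy sets. Our starting point is an idea of Chiesa, Micali and Zhu [7, 8], developed for auctions with Knightian players. They repeatedly replace a strategy by one that dominates it, alternating between two types of a player. Any utility function that the two types share increases along this chain, and therefore stabilizes.

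A player who knows only his ranking is a Knightian player, and all rankings with the same first choice share one objective: the probability of that first choice. We stabilize this probability across all these rankings at once. This yields, inside any bounded mechanism, a family of undominated strategies among which a player has almost no influence on whether his own first choice is selected. A signed count over ordered partitions then shows that such a family cannot be efficient and guarantee a compromise.

**In Sum.** Undominated strategies let an efficient mechanism spread power among the players. They do not let it rule out that one player gets exactly what he wants.

**Related Work.** The closest earlier results are those of Börgers [2] and one announced in 2024 [14], which we know only from its abstract. The latter proves the impossibility for finite mechanisms under an additional hypothesis on the implemented rule, called reverse strategy-resistance. Theorem 1 needs neither that hypothesis nor finiteness.

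Mukherjee, Muto, Ramaekers and Sen [15] answered a different question of Börgers by implementing the whole Pareto correspondence with a bounded mechanism. Thus compromises can be *among* the outcomes of an efficient mechanism. Börgers and Postl [3] study compromise in a Bayesian model with two players. Gibbard [10] characterizes probabilistic dominant-strategy mechanisms under the dominance relation that we use.

Replacing a strategy by an undominated one that dominates it is the basis of Jackson's strategy-resistance condition [13]. Chains of such replacements are also used by Yamashita [18] and Carroll [5]. Our Lemma B.1 adapts [8, Lemma E.1]. It handles many types at once, and it averages along the chain, which removes the need for finiteness.

The counting device is not ours. Parity arguments for impartial selection [12] go back to Alon, Fischer, Procaccia and Tennenholtz [1], and ordered partitions were used there by Cembrano, Fischer, Hannon and Klimm [6]. (Appendix D gives a comparison.) The same combinatorial structure underlies the impossibility of wait-free set agreement [4, 11, 16].

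## 2 Model

### 2.1 Notation for Collective Choice

There are $n$ players and a finite set $A$ of alternatives. A *ranking* is a strict linear order on $A$, and its *top* is its first alternative. An *upper set* of a ranking consists of its $j$ highest alternatives, for some $j$.

A *profile* $P=(P_1,\dots,P_n)$ gives each player a ranking. We write $T(P)$ for the set of tops of $P$. We write $\mathcal D(P)$ for the set of profiles in which every player has the same top as in $P$.

An alternative $x$ is *Pareto dominated* at $P$ if all players rank some one alternative $y$ above $x$. It is a *compromise* at $P$ if it is neither Pareto dominated nor in $T(P)$.

For a set $X$, let $\Delta(X)$ be the set of probability distributions on $X$ with finite or countable support. A mechanism $M$ consists of non-empty strategy sets $S_1,\dots,S_n$ and a lottery $M(s)\in\Delta(A)$ for each $s\in S_1\times\dots\times S_n$. It is *finite* if every $S_i$ is finite. It is *deterministic* if every $M(s)$ is a single alternative.

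If the players independently use mixed strategies $\sigma_i\in\Delta(S_i)$, then $M(\sigma)$ is the resulting lottery, and $M(\sigma)(X)$ is the probability it gives to $X\subseteq A$.

### 2.2 Undominated Strategies

A player with ranking $Q$ regards one lottery as at least as good as another if this holds in expectation for every utility function that represents $Q$. Equivalently, the first lottery gives at least as much probability to every upper set of $Q$.

**Definition 2.1.** *For $\sigma_i,\sigma_i'\in\Delta(S_i)$ and a ranking $Q$, we write $\sigma_i\succeq_Q\sigma_i'$ if*

$$M(\sigma_i,s_{-i})(U)\ \ge\ M(\sigma_i',s_{-i})(U)$$

*for all $s_{-i}\in S_{-i}$ and all upper sets $U$ of $Q$. If moreover one of these inequalities is strict, then $\sigma_i$* dominates *$\sigma_i'$.*

*We denote by $\mathsf{UD}_i(Q)$ the set of pure strategies of $i$ that no mixed strategy dominates, and we let $\mathsf{UD}(P)=\mathsf{UD}_1(P_1)\times\dots\times\mathsf{UD}_n(P_n)$.*

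By linearity, these inequalities also hold against mixed strategies of the opponents.

**Definition 2.2.** *A mechanism is* bounded *if, for all players $i$, rankings $Q$, and strategies $s_i\in S_i$, there is $\sigma_i\in\Delta(\mathsf{UD}_i(Q))$ with $\sigma_i\succeq_Q s_i$.*

For deterministic mechanisms, these definitions reduce to the usual ones, which involve only pure strategies. This fact, and the boundedness of finite mechanisms, are verified in Appendix A.

**Definition 2.3.** *A mechanism $M$ is* $\varepsilon$-efficient on a set $\mathcal D$ of profiles *if, for all $P\in\mathcal D$ and $s\in\mathsf{UD}(P)$, the lottery $M(s)$ gives total probability at most $\varepsilon$ to the alternatives Pareto dominated at $P$. When $\varepsilon=0$, we say that $M$ is* efficient on $\mathcal D$. *It is* efficient *if it is efficient on the set of all profiles.*

## 3 The First Theorem

Our first theorem resolves Börgers's question.

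> **Theorem 1.** *Let $P$ be any profile, with any number of players and alternatives. Let $M$ be a deterministic bounded mechanism that is efficient, or merely efficient on $\mathcal D(P)$. Then there exists $s\in\mathsf{UD}(P)$ such that*
> $$M(s)\in T(P).$$

We prove Theorem 1 in Appendix B.

The theorem determines exactly what can be guaranteed at a given profile. Some efficient, deterministic, bounded mechanism has all its undominated outcomes at $P$ inside a set $X$ if and only if $X$ contains a top of $P$. The "if" direction is witnessed by a dictatorship.

**Example 3.1.** Consider the three rankings

$$a>c>b>d,\qquad b>c>d>a,\qquad d>c>a>b.$$

The compromise $c$ is the Condorcet winner and the unique Borda winner. It is also the only alternative that nobody ranks last. By Theorem 1, in every efficient, deterministic, bounded mechanism, some undominated play at this profile gives a player his worst alternative.

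**The case of two players.** The simplest case shows how the proof works. In a finite deterministic mechanism, let the *winning set* of a strategy $s_i$ be the set of all $s_{-i}$ against which it yields $i$'s top. Call $s_i$ *optimistic* if its winning set is maximal under inclusion. If $s_i$ is optimistic and $s_i'\succeq_Q s_i$ for a ranking $Q$ with the same top, then $s_i'$ has the same winning set. In particular, optimistic undominated strategies exist.

Let $s_1$ and $s_2$ be such strategies for the rankings $a>c>b$ and $b>c>a$, and suppose that $M(s_1,s_2)=c$. Let $s_1'$ be undominated and at least as good as $s_1$ for the ranking $a>b>c$. Let $s_2'$ be undominated and at least as good as $s_2$ for the ranking $b>a>c$.

The outcome $M(s_1',s_2)$ is not $a$, because $s_1'$ has the winning set of $s_1$. It is not $c$, because both players now prefer $b$ to $c$. So it is $b$. Symmetrically, $M(s_1,s_2')=a$. But then $M(s_1',s_2')$ must equal both $a$ and $b$.

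With more tops, we replace the three modified strategy profiles by one for each ordered partition of $T(P)$.

**Remark 3.2.** Efficiency cannot be weakened to unanimity. Let $A=\{a,b,c\}$. Player 1 reports a ranking, player 2 reports a set $B$ containing $c$, and the outcome is the element of $B$ that is highest in the reported ranking.

Every undominated strategy of player 1 selects his true favorite in each $B$. Every undominated set of player 2 contains his top. Hence a common top is always selected. Yet $\{b,c\}$ is the only undominated set for the ranking $b>c>a$, so the compromise $c$ is guaranteed when player 1 has the ranking $a>c>b$.

## 4 The Second Theorem

A designer may hope to escape Theorem 1 by using lotteries, or by tolerating a small probability of an inefficient outcome. Our second theorem limits both. Define

$$\tau(M,P)\ \stackrel{\text{def}}{=}\ \sup_{s\in\mathsf{UD}(P)}M(s)\big(T(P)\big).$$

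The probability of a compromise that $M$ guarantees at $P$ is at most $1-\tau(M,P)$.

Let $F_k$ be the number of ordered partitions of a $k$-element set into non-empty blocks, so that $F_1,F_2,F_3,F_4=1,3,13,75$. Set

$$N_k\stackrel{\text{def}}{=}\frac{F_k+1}{2}\qquad\text{and, for }k\ge2,\qquad L_k\stackrel{\text{def}}{=}\max\{1,k-2\}\cdot N_{k-1}.$$

> **Theorem 2.** *Let $P$ be a profile with $k\ge2$ distinct tops, and let $\varepsilon\ge0$. Every (possibly probabilistic) bounded mechanism $M$ that is $\varepsilon$-efficient on $\mathcal D(P)$ satisfies*
> $$L_k\cdot\tau(M,P)+N_k\cdot\varepsilon\ \ge\ 1.$$

The proof is in Appendix B.

Thus no bounded mechanism with $\varepsilon<1/N_k$ makes a compromise certain. For $k=2$ the inequality reads $\tau+2\varepsilon\ge1$. So, when the players have only two distinct tops, an efficient mechanism cannot guarantee a compromise with any positive probability. For $k=3$ the inequality reads $2\tau+7\varepsilon\ge1$.

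**Remark 4.1.** The proof uses only one property of the sets $\mathsf{UD}_i(Q)$, namely the one in Definition 2.2. Theorems 1 and 2 therefore hold for any other family of strategy sets with that property, with efficiency and $\tau$ defined through that family. For example, they hold if the designer may tell the players how to choose among equivalent strategies.

## 5 The Third Theorem

Theorem 2 requires efficiency only on $\mathcal D(P)$, so it applies to a designer who knows all the tops. Our third theorem shows that, for this designer, lotteries help, and the constants $L_k$ and $N_k$ must grow with $k$.

> **Theorem 3.** *For every $k\ge2$ there is a profile $P$, with $k$ players, $k$ distinct tops, and $k+1$ alternatives, for which the following hold.*
>
> *(a) Some finite mechanism $M$ is $\frac1k$-efficient on $\mathcal D(P)$ and has $\tau(M,P)=0$.*
>
> *(b) If $k\ge3$, some finite mechanism $M$ is efficient on $\mathcal D(P)$ and has $\tau(M,P)=\frac1{k-1}$.*

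The two mechanisms are given in Appendix C.

Part (a) meets the bound of Theorem 2 with equality for $k=2$, and part (b) does so for $k=3$. We do not claim that the constants are optimal for larger $k$. We also do not know whether a bounded probabilistic mechanism that is efficient on *all* profiles can have $\tau(M,P)<1$ when $k\ge3$. Neither question affects the deterministic problem, which Theorem 1 settles completely.

# Appendix

## A Two Facts about Dominance

**Fact A.1.** *Every finite mechanism is bounded.*

*Proof.* Fix $i$, $Q$, and $s_i$. For $\sigma_i\in\Delta(S_i)$, let $\Phi(\sigma_i)$ be the sum of $M(\sigma_i,s_{-i})(U)$ over all $s_{-i}$ and all upper sets $U$ of $Q$. Let $\sigma_i$ maximize $\Phi$ on the non-empty compact set $\{\sigma_i:\sigma_i\succeq_Q s_i\}$.

Suppose that a strategy in the support of $\sigma_i$ is dominated. Moving its weight to a mixed strategy that dominates it keeps us in this set and increases $\Phi$, a contradiction. □

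**Fact A.2.** *In a deterministic mechanism, a pure strategy is dominated if and only if it is dominated by a pure strategy. The mechanism is bounded if and only if every dominated pure strategy is dominated by an undominated pure strategy.*

*Proof.* Suppose that $\sigma_i\succeq_Q s_i$, and fix $s_{-i}$. The alternatives ranked at least as high as $M(s_i,s_{-i})$ form an upper set, which must have probability 1 under $M(\sigma_i,s_{-i})$. Hence every $s_i'$ in the support of $\sigma_i$ satisfies $s_i'\succeq_Q s_i$. If $\sigma_i$ dominates $s_i$, then some such $s_i'$ gives a strictly better outcome against some $s_{-i}$. This proves the first statement.

Now let the mechanism be bounded and $s_i$ dominated. By the above, some $s_i'\in\mathsf{UD}_i(Q)$ satisfies $s_i'\succeq_Q s_i$. If the two strategies always gave the same outcome, then $s_i'$ would be dominated too. So $s_i'$ dominates $s_i$. The converse is immediate. □

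## B Proof of Theorems 1 and 2

### B.1 A Structural Lemma

**Lemma B.1.** *Let $M$ be a bounded mechanism, $i$ a player, and $P_i$ a ranking with top $a$. Let $\mathcal Q$ be a non-empty set of rankings with top $a$, and let $\eta>0$. Then there exist $\sigma_i\in\Delta(\mathsf{UD}_i(P_i))$ and, for each $Q\in\mathcal Q$, a strategy $\sigma_i^Q\in\Delta(\mathsf{UD}_i(Q))$, such that*

*(1) $\sigma_i^Q\succeq_Q\sigma_i$, and*

*(2) $0\le M(\sigma_i^Q,s_{-i})(a)-M(\sigma_i,s_{-i})(a)\le\eta$ for all $s_{-i}\in S_{-i}$.*

*Proof.* For every mixed strategy $\rho$ of $i$ and every ranking $Q$, some $\rho'\in\Delta(\mathsf{UD}_i(Q))$ satisfies $\rho'\succeq_Q\rho$. To see this, apply Definition 2.2 to each strategy in the support of $\rho$, and mix the results with the same weights.

Let $q=|\mathcal Q|$. Start with any $\rho_1\in\Delta(\mathsf{UD}_i(P_i))$; one exists by boundedness. Given $\rho_t$, choose for each $Q\in\mathcal Q$ a strategy

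$$\rho_t^Q\in\Delta(\mathsf{UD}_i(Q))\quad\text{with}\quad\rho_t^Q\succeq_Q\rho_t,$$

and then choose

$$\rho_{t+1}\in\Delta(\mathsf{UD}_i(P_i))\quad\text{with}\quad\rho_{t+1}\succeq_{P_i}\frac1q\sum_{Q\in\mathcal Q}\rho_t^Q.$$

Fix an integer $H\ge q/\eta$, and define

$$\sigma_i=\frac1H\sum_{t=1}^H\rho_t,\qquad\sigma_i^Q=\frac1H\sum_{t=1}^H\rho_t^Q.$$

These strategies have the required supports, and (1) follows by linearity.

To prove (2), fix $s_{-i}$ and let $f(\rho)=M(\rho,s_{-i})(a)$. The set $\{a\}$ is an upper set of $P_i$ and of every $Q\in\mathcal Q$. Hence

$$f(\rho_t^Q)\ge f(\rho_t)\qquad\text{and}\qquad f(\rho_{t+1})-f(\rho_t)\ge\frac1q\sum_{Q\in\mathcal Q}\big(f(\rho_t^Q)-f(\rho_t)\big).$$

All terms of the last sum are non-negative. So, for each $Q$,

$$0\le f(\rho_t^Q)-f(\rho_t)\le q\big(f(\rho_{t+1})-f(\rho_t)\big).$$

Averaging over $t=1,\dots,H$ gives

$$0\le f(\sigma_i^Q)-f(\sigma_i)\le\frac qH\big(f(\rho_{H+1})-f(\rho_1)\big)\le\frac qH\le\eta.\qquad\square$$

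### B.2 A Counting Lemma

Let $T$ be a set with $k\ge1$ elements, and let $\Pi$ be the set of its ordered partitions $\pi=(B_1,\dots,B_r)$ into non-empty blocks. We use the following terms.

- The *prefixes* of $\pi$ are the sets $T_j=B_1\cup\dots\cup B_j$, for $1\le j\le r$.
- The *view* $V_\pi(x)$ of $x\in T$ is the smallest prefix containing $x$.
- The *sign* of $\pi$ is $\operatorname{sgn}(\pi)=(-1)^{k-r}$.
- For $a\in T$, the set $\Pi_a$ consists of the partitions whose last block is $\{a\}$.

The next lemma is standard. We include its proof to keep the paper self-contained.

**Lemma B.2.**

*(1) For each $a\in T$, the set $\Pi\setminus\Pi_a$ splits into pairs $\{\pi,\pi'\}$ of opposite signs such that $V_\pi(x)=V_{\pi'}(x)$ for all $x\ne a$.*

*(2) $\sum_{\pi\in\Pi}\operatorname{sgn}(\pi)=1$. Consequently, exactly $N_k$ partitions have positive sign.*

*Proof.* Let $\pi\notin\Pi_a$, and let $B_j$ be the block containing $a$. If $|B_j|\ge2$, replace $B_j$ by the two consecutive blocks $\{a\}$ and $B_j\setminus\{a\}$, in this order. If $B_j=\{a\}$, then $j<r$, and we merge $B_j$ with $B_{j+1}$.

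These two operations are inverse to each other, stay outside $\Pi_a$, and change the number of blocks by one. They insert or delete the single prefix $B_1\cup\dots\cup B_{j-1}\cup\{a\}$, which is the view of $a$ alone. This proves (1).

Statement (2) is clear for $k=1$. For $k\ge2$, by (1) the sum over $\Pi$ equals the sum over $\Pi_a$. Deleting the last block is a sign-preserving bijection from $\Pi_a$ to the ordered partitions of $T\setminus\{a\}$. So (2) follows by induction. □

### B.3 Deducing Theorem 2 from the Two Lemmas

Let $a_i$ be the top of $P_i$. Put $T=T(P)$ and $C=A\setminus T$, and fix $\eta>0$.

**The rankings.** For each player $i$ and each set $V$ with $a_i\in V\subseteq T$, we define a ranking $P_i^V$. If $V=\{a_i\}$, then $P_i^V=P_i$. If $|V|\ge2$, then $P_i^V$ has the form

$$a_i\ >\ V\setminus\{a_i\}\ >\ C\ >\ T\setminus V,$$

with any fixed order inside each group. Every $P_i^V$ has top $a_i$, and:

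- (R1) $P_i^V$ ranks every element of $V$ above every element of $C$.
- (R2) If $|V|\ge2$, then $V\cup C$ is an upper set of $P_i^V$.

**The strategies.** Apply Lemma B.1 to each player $i$, with $\mathcal Q=\{P_i^V:|V|\ge2\}$. We obtain a strategy $\sigma_i$ and, for each $V$ with $|V|\ge2$, a strategy for the ranking $P_i^V$, which we denote by $\sigma_i^V$. Set $\sigma_i^{\{a_i\}}=\sigma_i$. Then $\sigma_i^V\in\Delta(\mathsf{UD}_i(P_i^V))$ for every $V$.

Against fixed, possibly mixed, strategies of the opponents, Lemma B.1(2) places the probabilities of $a_i$ under all the strategies $\sigma_i^V$ in one interval of length $\eta$. Changing the strategies one player at a time, we obtain:

> (∗) If two profiles made of the strategies $\sigma_i^V$ differ only for players with top $a$, then the probabilities they give to $a$ differ by at most $n\eta$.

Let $\lambda=M(\sigma_1,\dots,\sigma_n)$. This lottery is an average of lotteries $M(s)$ with $s\in\mathsf{UD}(P)$, so

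$$\lambda(T)\le\tau(M,P).\tag{B.1}$$

For each ordered partition $\pi$ of $T$, let $\sigma^\pi$ be the profile in which each player $i$ uses $\sigma_i^{V_\pi(a_i)}$. Let $\lambda_\pi=M(\sigma^\pi)$. We prove three claims about these lotteries.

**Claim B.3.** *For every $\pi\in\Pi$, we have $\lambda_\pi(C)\le\varepsilon$.*

*Proof.* Let $P^\pi$ be the profile in which each player $i$ has the ranking $P_i^{V_\pi(a_i)}$. Then $P^\pi\in\mathcal D(P)$, and $\sigma^\pi$ is supported on $\mathsf{UD}(P^\pi)$. An element of the first block of $\pi$ belongs to every view. By (R1), it Pareto dominates every element of $C$ at $P^\pi$. The claim follows from $\varepsilon$-efficiency. □

**Claim B.4.** *If $\{\pi,\pi'\}$ is one of the pairs given by Lemma B.2(1) for $a$, then $|\lambda_\pi(a)-\lambda_{\pi'}(a)|\le n\eta$.*

*Proof.* The profiles $\sigma^\pi$ and $\sigma^{\pi'}$ differ only for players with top $a$. Apply (∗). □

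For $\pi\in\Pi$, let $W_\pi$ be the smallest prefix with at least $\min\{2,k-1\}$ elements. Then

$$|T\setminus W_\pi|\le\max\{1,k-2\}.\tag{B.2}$$

**Claim B.5.** *For every $a\in T$ and $\pi\in\Pi_a$, we have $\lambda_\pi(a)\le\lambda(T\setminus W_\pi)+n\eta$.*

*Proof.* Let $\pi=(B_1,\dots,B_r)$ have prefixes $T_1,\dots,T_r$, and write $W_\pi=T_h$. The prefix $T_{r-1}=T\setminus\{a\}$ has $k-1$ elements, so $h\le r-1$.

Let $\mu_0=\lambda$. For $1\le j\le r$, let $\mu_j$ be the lottery obtained when the players with top in $T_j$ play as in $\sigma^\pi$, and every other player $i$ uses $\sigma_i$. Thus $\mu_r=\lambda_\pi$.

In passing from $\mu_{j-1}$ to $\mu_j$, each player $i$ with top in $B_j$ switches from $\sigma_i$ to $\sigma_i^{T_j}$. If $|T_j|=1$, these two strategies coincide, and $\mu_j=\mu_{j-1}$. If $|T_j|\ge2$, then by Lemma B.1(1) and (R2), none of these switches lowers the probability of $T_j\cup C$. In both cases,

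$$\mu_j(T_j\cup C)\ge\mu_{j-1}(T_j\cup C).\tag{B.3}$$

Any prefix before $T_h$ has one element, so $\mu_{h-1}=\lambda$. Apply (B.3) for $j=h,\dots,r-1$, using that the prefixes increase. We obtain

$$\mu_{r-1}(T_{r-1}\cup C)\ge\lambda(W_\pi\cup C).$$

Taking complements gives $\mu_{r-1}(a)\le\lambda(T\setminus W_\pi)$.

The last step changes only the strategies of players with top $a$. So $\mu_r(a)\le\mu_{r-1}(a)+n\eta$ by (∗). □

**The signed sum.** Every $\lambda_\pi$ has total mass 1. Hence Lemma B.2(2) gives

$$1=\sum_{\pi\in\Pi}\operatorname{sgn}(\pi)\,\lambda_\pi(C)+\sum_{a\in T}\sum_{\pi\in\Pi}\operatorname{sgn}(\pi)\,\lambda_\pi(a).\tag{B.4}$$

In the first sum, drop the terms of negative sign. By Claim B.3, what remains is at most $N_k\varepsilon$.

Next, fix $a\in T$. By Claim B.4, each pair in $\Pi\setminus\Pi_a$ contributes at most $n\eta$ to the inner sum. Within $\Pi_a$, drop the terms of negative sign and apply Claim B.5 to the others.

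Let $\Pi^+$ be the set of partitions of positive sign whose last block is a singleton. The preceding estimates turn (B.4) into

$$1\le N_k\varepsilon+\sum_{\pi\in\Pi^+}\lambda(T\setminus W_\pi)+kF_kn\eta.\tag{B.5}$$

Deleting a last singleton block preserves the sign, so $|\Pi^+|=kN_{k-1}$. The family $\Pi^+$ is invariant under permutations of $T$. Thus the number of $\pi\in\Pi^+$ with $x\in T\setminus W_\pi$ is the same for every $x\in T$. By (B.2), this number is

$$\frac1k\sum_{\pi\in\Pi^+}|T\setminus W_\pi|\ \le\ N_{k-1}\max\{1,k-2\}\ =\ L_k.$$

The sum in (B.5) is therefore at most $L_k\lambda(T)$, and

$$1\le N_k\varepsilon+L_k\lambda(T)+kF_kn\eta.$$

Now use (B.1), and let $\eta$ tend to 0. This proves Theorem 2. ∎

### B.4 Deducing Theorem 1 from Theorem 2

By boundedness, $\mathsf{UD}(P)$ is non-empty. If all players have the same top, then it Pareto dominates every other alternative, so every $s\in\mathsf{UD}(P)$ selects it.

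Otherwise, $P$ has $k\ge2$ tops, and Theorem 2 with $\varepsilon=0$ gives $\tau(M,P)\ge1/L_k>0$. Hence $M(s)(T(P))>0$ for some $s\in\mathsf{UD}(P)$. Since $M$ is deterministic, $M(s)\in T(P)$. ∎

## C Proof of Theorem 3

Let $A=\{a_1,\dots,a_k,c\}$, and write $d=a_k$. In the profile $P$, each player $i$ ranks $a_i$ first and $c$ second, and each player $i<k$ ranks $d$ third. The remaining positions are arbitrary.

We use the following observation about any profile in $\mathcal D(P)$. No $a_i$ is Pareto dominated, since it is a top. Moreover, if two players $i\ne j$ rank $c$ second, then $c$ is not Pareto dominated, since an alternative dominating it would have to equal both $a_i$ and $a_j$.

**Part (a).** Each player $i$ names an alternative in $A\setminus\{a_i\}$. The mechanism selects the alternative named by a uniformly random player.

For a ranking with top $a_i$, the only undominated strategy of player $i$ is to name its second alternative. At $P$, therefore, the outcome is $c$ with probability 1.

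At any profile in $\mathcal D(P)$, only $c$ can be Pareto dominated. When it is, at most one player ranks it second, so it is selected with probability at most $1/k$.

**Part (b).** Player $k$ has a single strategy. Each player $i<k$ names an alternative $s_i\in A\setminus\{a_i\}$ and assigns to it a share $1/(k-1)$ of the probability. There is one exception: if anybody names $c$, then exactly one of the shares assigned to $c$ goes to $d$ instead.

Fix $i<k$ and $s_{-i}$. Up to a term that does not depend on $s_i$, the effect of $i$'s choice is to add probability $1/(k-1)$ to

- the alternative $s_i$, if $s_i\ne c$;
- the alternative $c$, if $s_i=c$ and another player names $c$;
- the alternative $d$, if $s_i=c$ and no other player names $c$.

Because $k\ge3$, the second case occurs for some $s_{-i}$.

Suppose that $i$ ranks $a_i$ first and some $y\ne c$ second. He ranks $y$ above $c$, and at least as high as $d$. So naming $y$ dominates naming $c$. Thus, at a profile in $\mathcal D(P)$, a player who uses an undominated strategy names $c$ only if he ranks it second.

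The alternative $c$ receives positive probability only if at least two players name it. By the observation above, it is then not Pareto dominated. Hence $M$ is efficient on $\mathcal D(P)$.

At $P$, each player $i<k$ ranks $c$ and $d$ as the best two elements of $A\setminus\{a_i\}$, in this order. So naming $c$ dominates each of his other strategies. All $k-1$ of these players name $c$, and the outcome is $c$ with probability $(k-2)/(k-1)$ and $d$ with probability $1/(k-1)$. ∎

## D The Work of Cembrano, Fischer, Hannon, and Klimm

**Their Model.** In impartial selection, each member of a group nominates some of the others, and a rule selects at most one member. The rule is *impartial* if a member's own nominations never affect whether he is selected. It is *weakly unanimous* if, whenever someone is nominated by all the others, it selects a member with at least one nomination.

**Their Theorem.** Cembrano, Fischer, Hannon and Klimm [6] prove that no rule has both properties. Their proof combines inequalities over nomination graphs built from ordered partitions.

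Our signed sum is an argument of the same kind. The tops play the role of the members, a view plays the role of a set of nominations, and choosing a compromise corresponds to selecting nobody.

The difference lies in where the hypotheses come from. In [6], the reports are nominations and impartiality is an axiom. Here the strategies are arbitrary, and a player may well influence whether his top is selected. Lemma B.1 derives approximate impartiality, on a suitable family of strategies, from boundedness alone. Claims B.3 and B.5 then derive the counterpart of weak unanimity. Since Claim B.5 relies on the views being nested, we obtain this counterpart only on ordered partitions, which is why we carry out the count directly rather than invoke their theorem.

## References

[1] Noga Alon, Felix Fischer, Ariel Procaccia, and Moshe Tennenholtz. Sum of us: Strategyproof selection from the selectors. In *Proceedings of TARK*, 2011.

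[2] Tilman Börgers. Undominated strategies and coordination in normalform games. *Social Choice and Welfare*, 8:65–78, 1991.

[3] Tilman Börgers and Peter Postl. Efficient compromising. *Journal of Economic Theory*, 144:2057–2076, 2009.

[4] Elizabeth Borowsky and Eli Gafni. Generalized FLP impossibility result for t-resilient asynchronous computations. In *Proceedings of STOC*, 1993.

[5] Gabriel Carroll. A complexity result for undominated-strategy implementation. Working paper, 2014.

[6] Javier Cembrano, Felix Fischer, David Hannon, and Max Klimm. Impartial selection with additive guarantees via iterated deletion. arXiv:2205.08979, 2022.

[7] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian auctions. arXiv:1112.1147, 2011.

[8] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian analysis of the Vickrey mechanism. *Econometrica*, 83(5):1727–1754, 2015.

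[9] Allan Gibbard. Manipulation of voting schemes: A general result. *Econometrica*, 41(4):587–601, 1973.

[10] Allan Gibbard. Manipulation of schemes that mix voting with chance. *Econometrica*, 45(3):665–681, 1977.

[11] Maurice Herlihy and Nir Shavit. The topological structure of asynchronous computability. *Journal of the ACM*, 46(6):858–923, 1999.

[12] Ron Holzman and Hervé Moulin. Impartial nominations for a prize. *Econometrica*, 81(1):173–196, 2013.

[13] Matthew O. Jackson. Implementation in undominated strategies: A look at bounded mechanisms. *Review of Economic Studies*, 59(4):757–775, 1992.

[14] Keio University, Institute for Economic Studies. Seminar abstract on compromises and implementation in undominated strategies, January 2024. https://ies.keio.ac.jp/upload/20240112microabstract.pdf

[15] Saptarshi Mukherjee, Nozomu Muto, Eve Ramaekers, and Arunava Sen. Implementation in undominated strategies by bounded mechanisms: The Pareto correspondence and a generalization. *Journal of Economic Theory*, 180:229–243, 2019.

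[16] Michael Saks and Fotios Zaharoglou. Wait-free k-set agreement is impossible: The topology of public knowledge. *SIAM Journal on Computing*, 29(5):1449–1483, 2000.

[17] Mark A. Satterthwaite. Strategy-proofness and Arrow's conditions. *Journal of Economic Theory*, 10(2):187–217, 1975.

[18] Takuro Yamashita. Implementation in weakly undominated strategies: Optimality of second-price auction and posted-price mechanism. *Review of Economic Studies*, 82(3):1223–1246, 2015.
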